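\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\TT{{\mathbb T}}
\def\MM{{\mathcal M}}
\def\QQ{{\mathcal Q}}
\def\OO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\fg{{\mathfrak g}}
\def\fb{{\mathfrak b}}
\def\ft{{\mathfrak t}}
\def\fp{{\mathfrak p}}
\def\fq{{\mathfrak q}}
\def\fu{{\mathfrak u}}
\def\fl{{\mathfrak l}}
\def\fn{{\mathfrak n}}
\def\ii{{\mathfrak i}}
\def\hW{{\widehat W}}
\def\hT{{\widehat T}}
\def\Ad{\operatorname{Ad}}
\def\Cox{\operatorname{Cox}}
\def\Pic{\operatorname{Pic}}
\def\Inv{\operatorname{Inv}}
\def\Iso{\operatorname{Iso}}
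\def\Lie{\operatorname{Lie}}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\sign{\operatorname{sign}}

\begin{document}

\title{Cluster Geometry of Rational Curves in Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trigonometric R-matrix defines a Poisson bracket on the space of rational curves in any flag variety $G/P$. We classify the torus orbits of its symplectic leaves and identify each of them with an open Richardson variety in the affine flag variety. We then prove that, in every degree, the Cox ring of the normalized Drinfeld compactification of the space of curves is an upper cluster algebra compatible with this bracket. The same holds for the closure of every orbit. For Grassmannians, we also obtain cluster structures compatible with the brackets that Gekhtman, Shapiro and Vainshtein derived from directed networks in an annulus, provided the number of sources differs from the number of boundary vertices on either circle.
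\end{abstract}

\maketitle

\section{Introduction}

Directed networks in a disk tie together three structures on the Grassmannian: Postnikov's stratification \cite{Po}, Scott's cluster structure on the homogeneous coordinate ring \cite{Sc}, and a two-parameter family of Poisson brackets compatible with the latter \cite{GSV2}. In \cite{GSV3}, Gekhtman, Shapiro and Vainshtein replaced the disk by an annulus. The Grassmannian $G_k(n)$ then gives way to the space $LG_k(n)$ of Grassmannian loops, that is, of parametrized rational curves in $G_k(n)$. Networks with $n_1$ boundary vertices on the outer circle induce a family of brackets $\cP^{n_1}_{\alpha,\beta}$ on this space. Of the three structures, only the Poisson one was constructed in \cite{GSV3}. A cluster structure was found in \cite{GSV4} for scalar rational functions.

Here we construct the stratification and the cluster structure for rational curves of any degree in any flag variety $G/P$. The strata are the torus orbits of symplectic leaves of the trigonometric bracket. Taking a jet of a curve at the origin identifies each stratum with an open Richardson variety in the affine flag variety. Our main result, Theorem~\ref{main}, says that the Cox ring of the normalized Drinfeld compactification of the space of curves, or of any stratum, is an upper cluster algebra compatible with the bracket. No frozen variable is inverted. For Grassmannians in degree zero, the ring in question is the one in Scott's theorem.

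The trigonometric bracket corresponds to networks with all boundary vertices on one circle. The same method gives cluster structures compatible with $\cP^{n_1}_{\alpha,\beta}$ for every $n_1$ other than $k$ and $n-k$, see Theorem~\ref{annulus}. These two values, which include the Sklyanin bracket on square matrices, are not treated here. Nor do we claim that cluster variables generate the upper cluster algebras that arise.

In degree zero our strata are the open projected Richardson varieties \cite{KLS}, which were identified with torus orbits of leaves in \cite{GY}. Cluster structures on the rings of flag varieties themselves go back to \cite{GLS}. In positive degree, the closest earlier work is that of Finkelberg, Kuznetsov and Rybnikov \cite{FKR}. They identified the open trigonometric zastava, an open set of based curves in $G/B$, with an affine Richardson variety, and proposed a cluster structure on it. Related uses of large translations in the affine Weyl group appear in \cite{Ka,HY}. The description of leaves through the Levi bundle of a curve originates in \cite{FKMM}, for the rational R-matrix. Coordinate rings of open Richardson varieties of Kac--Moody groups are known to be upper cluster algebras, by \cite{Wi,SW} for unipotent cells and by Bao and Ye \cite{BY} in general. Francone \cite{Fr} showed how to lift a cluster structure from an open set to a subalgebra of a Cox ring. Our proofs of the two theorems above do not use these cluster structures. We read the exchange relations off the bracket, combining the approach of \cite{GSV1} with the description of mutations by blow-ups in \cite{GHK}.

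The paper is organized as follows.

In Section~\ref{curves}, we define the bracket, describe its Hamiltonian vectors, see Lemma~\ref{span}, and extend it to the Drinfeld compactification, see Lemma~\ref{extend}.

In Section~\ref{strat}, we introduce the strata and identify them with affine Richardson varieties, see Theorem~\ref{richardson}, and with torus orbits of leaves, see Theorem~\ref{leaves}. We then build log-canonical coordinates on each stratum, see Proposition~\ref{chart}.

In Section~\ref{cluster}, we prove Theorem~\ref{main} and deduce the existence of theta bases, see Corollary~\ref{theta}.

In Section~\ref{networks}, we write the network brackets in an R-matrix form, see Proposition~\ref{rform}, and prove Theorem~\ref{annulus}.

\section{Rational curves and the trigonometric bracket}\label{curves}

\subsection{Spaces of curves}
We work over $\C$. Let $G$ be a simply connected simple group with opposite Borel subgroups $B$, $B_-$, maximal torus $T=B\cap B_-$, Weyl group $W$ and coroot lattice $Q^\vee$. Let $P=LU$ be a parabolic subgroup containing $B$, with Levi factor $L\supset T$, and let $U^-$ be the unipotent radical of the opposite parabolic subgroup. The sets of roots of $L$ and $U$ are denoted by $\Phi_L$ and $\Psi$. Put $X=G/P$, with base point $o$.

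Let $\omega_i$ run over the fundamental weights that are characters of $P$. A curve $f\colon\PP^1\to X$ is given by polynomials $v_i(\lambda)$ with values in the irreducible modules $V(\omega_i)$. They have no zeros and are defined up to constant factors. Their degrees are $d_i=\langle\omega_i,d\rangle$, where $d\in Q^\vee/Q_L^\vee$ is the {\it degree\/} of $f$. The variety $\MM_d$ of curves of degree $d$, when nonempty, is smooth and irreducible \cite{KP}, and
\[
T_f\MM_d=H^0(\PP^1,f^*TX),\qquad \dim\MM_d=|\Psi|+\Big\langle\sum_{\alpha\in\Psi}\alpha,\,d\Big\rangle .
\]
The {\it Drinfeld compactification\/} $\QQ_d$ is the closure of $\MM_d$ in $\prod_i\PP\big(V(\omega_i)\otimes\C[\lambda]_{\le d_i}\big)$. A point of $\QQ_d$ lies outside $\MM_d$ exactly when some $v_i$ has a zero on $\PP^1$; here $v_i(\infty)$ means the coefficient of $\lambda^{d_i}$. The torus $\hT=T\times\C^*$ acts on both spaces, with $\C^*$ rescaling $\lambda$.

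\subsection{The bracket}\label{bracket}
Fix a nondegenerate invariant symmetric form on $\fg$ that is rational on cocharacters. Let $\mathbf c\in\fg\otimes\fg$ be its Casimir element, choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and write $a\wedge b=a\otimes b-b\otimes a$. The trigonometric R-matrix
\begin{equation}\label{r}
r(\lambda,\mu)=\frac{\lambda+\mu}{\lambda-\mu}\,\mathbf c+\sum_{\alpha>0}e_{-\alpha}\wedge e_\alpha
\end{equation}
is a skew-symmetric solution of the classical Yang--Baxter equation \cite{BD}.

The stabilizer $\fq\subset\fg$ of any point of $X$ satisfies $\fq^\perp\subset\fq$. Equivalently, the image of $\mathbf c$ in $TX\otimes TX$ is zero. In this subsection and in Section~\ref{bridges} we use only this property of the action. In Section~\ref{networks}, both subsections will be applied to a reductive group with an indefinite form.

For $f\in\MM_d$, the image of $r(\lambda,\mu)$ in $T_{f(\lambda)}X\otimes T_{f(\mu)}X$ has no pole at $\lambda=\mu$. It is thus a skew-symmetric section of $f^*TX\boxtimes f^*TX$ on $\PP^1\times\PP^1$, that is, a bivector $\pi_f\in\bigwedge^2T_f\MM_d$. For local functions $\phi,\phi'$ on $X$,
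\begin{equation}\label{br}
\{\phi(f(\lambda)),\phi'(f(\mu))\}=\langle r(\lambda,\mu),d\phi\otimes d\phi'\rangle .
\end{equation}
The differentials of the functions $\phi(f(\mu))$, with $\mu$ in any infinite set, span $T^*_f\MM_d$. It is therefore enough to check the Jacobi identity at three distinct points, where it follows from the Yang--Baxter equation. So $\pi$ is a $\hT$-invariant Poisson structure.

Let $H_f\subset T_f\MM_d$ be the span of the Hamiltonian vectors and of $\ft\cdot f$. Let $\fg^\flat$ be the sheaf of $\fg$-valued functions $\xi$ on $\PP^1$ with $\xi(0)\in\fb$ and $\xi(\infty)\in\fb_-$. It is the sum of the trivial bundle with fiber $\ft$ and line bundles of degree $-1$. Hence $H^0(\fg^\flat)=\ft$ and $H^1(\fg^\flat)=0$.

\begin{lemma}\label{span}
Suppose that $f$ takes values in one orbit of the group. Let $\fq$ be the bundle of stabilizers along $f$, and put $\fn=\fg^\flat\cap\fq^\perp$ and $\fl^\flat=(\fg^\flat\cap\fq)/\fn$. Then $H_f$ is the image of $H^0(\fg^\flat/\fn)$ in $H^0(f^*TX)$. If $\fg^\flat\to f^*TX$ is surjective, then $T_f\MM_d/H_f\simeq H^1(\fl^\flat)$.
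\end{lemma}

\begin{proof}
By \eqref{br}, the Hamiltonian vectors are spanned by the sections $\xi\cdot f$ with
\begin{equation}\label{xi}
\xi(\lambda)=\frac{\lambda+\mu}{\lambda-\mu}\,\eta+\eta_--\eta_+,\qquad \mu\in\C^*,\quad \eta\in\fq_\mu^\perp ,
\end{equation}
where $\eta_\pm$ are the components of $\eta$ in the positive and the negative root spaces. These functions satisfy $\xi(0)\in\fb$ and $\xi(\infty)\in\fb_-$. Together with $\ft$, they span all rational sections of $\fg^\flat$ whose poles are simple, lie in $\C^*$, and have residues in $\fq^\perp$. Each such section gives a global section of $\fg^\flat/\fn$. Conversely, take a finite set $\Sigma\subset\C^*$ with $H^1(\fn(\Sigma))=0$. Then every global section of $\fg^\flat/\fn$ lifts to one of $\fg^\flat+\fn(\Sigma)$.

The last claim follows from the exact sequence $0\to\fl^\flat\to\fg^\flat/\fn\to f^*TX\to0$, since $H^1(\fg^\flat/\fn)=0$.
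\end{proof}

\subsection{Extension to the Drinfeld compactification}

\begin{lemma}\label{extend}
The bracket extends to $\QQ_d$, and $\QQ_d\setminus\MM_d$ is a Poisson subvariety.
\end{lemma}

\begin{proof}
On the multicone over $\QQ_d$, put
\begin{equation}\label{cone}
\{v_i(\lambda)\overset{\otimes}{,}v_j(\mu)\}=\Big(r(\lambda,\mu)-(\omega_i,\omega_j)\frac{\lambda+\mu}{\lambda-\mu}\Big)\,v_i(\lambda)\otimes v_j(\mu).
\end{equation}
The vector $v_i(\lambda)\otimes v_j(\lambda)$ lies in $V(\omega_i+\omega_j)$, where $\mathbf c$ acts by $(\omega_i,\omega_j)$. So the right-hand side is a polynomial of degree at most $d_i$ in $\lambda$ and at most $d_j$ in $\mu$, with regular coefficients. Contracting it with a linear function of $v_j(\mu)$ gives a vector of the form
\begin{equation}\label{flow}
\dot v_i(\lambda)=\big(\xi(\lambda)-c_i(\lambda)\big)v_i(\lambda),
\end{equation}
where $\xi(\lambda)\in\fg$ and $c_i(\lambda)\in\C$ are regular on $\PP^1\setminus\{\mu\}$. Over $\MM_d$, this is a lift of $\xi\cdot f\in T_f\MM_d$, so it is tangent to the multicone. By density, \eqref{cone} defines a bracket on the whole multicone. It descends to $\QQ_d$ and restricts to $\pi$ on $\MM_d$.

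Suppose that $v_i(\lambda_0)=0$. For $\mu\ne\lambda_0$, equation \eqref{flow} is a homogeneous linear differential equation for $v_i(\lambda_0)$, so the zero persists along the flow. The vectors \eqref{flow} with $\mu\ne\lambda_0$ span all Hamiltonian vectors. The latter are therefore tangent to $\QQ_d\setminus\MM_d$ at its smooth points.
\end{proof}

\subsection{Adding a bridge}\label{bridges}
Let $E_i=e_{\alpha_i}$ and $F_i=e_{-\alpha_i}$ for the simple roots, and let $E_0=\lambda e_{-\theta}$ and $F_0=\lambda^{-1}e_\theta$, where $\theta$ is the highest root. Put $h_i=[E_i,F_i]$. In type $A$, the matrix $\exp(tF_i)$ is the transfer matrix of a bridge between two adjacent wires in an annulus. The bridge with $i=0$ crosses the cut.

Expanded in powers of $\mu/\lambda$, the R-matrix is the Cartan part of $\mathbf c$ plus twice the canonical element that pairs the negative and the positive parts of the loop algebra. Hence $r-F_i\wedge E_i$ is the Casimir element of $\ft+\C E_i+\C F_i$ plus twice the canonical element that pairs the nilradicals of the two $i$th minimal parabolic subalgebras. So it is invariant under the $i$th subgroup $SL_2$. If $s_i$ represents the simple reflection in this subgroup, we get
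\begin{equation}\label{cocycle}
\begin{gathered}
r-\Ad_{\exp(tF_i)}r=tF_i\wedge h_i,\qquad r-\Ad_{\exp(tE_i)}r=tE_i\wedge h_i,\\
r-\Ad_{s_i}^{-1}r=2F_i\wedge E_i .
\end{gathered}
\end{equation}

A bracket on an algebraic torus is {\it log-canonical\/} if $\{\chi,\chi'\}=\Lambda(\chi,\chi')\chi\chi'$ for all characters, where $\Lambda$ is a skew-symmetric form. By a {\it log-canonical family\/} we mean a $T$-equivariant algebraic family of maps $f_a\colon\C^*\to X$, parametrized by a torus $A$, that satisfies \eqref{br} for a log-canonical bracket $\pi_A$ on $A$ with rational $\Lambda$. Here $T$ acts on $A$ by translations.

\begin{lemma}\label{bridge}
If $(f_a)_{a\in A}$ is a log-canonical family, then so are $\exp(tF_i)f_a$ and $\exp(tE_i)f_a$, where $(t,a)\in\C^*\times A$.
\end{lemma}

\begin{proof}
The torus $T$ acts on $\C^*\times A$ by translations, rescaling $t$ by a root. By \eqref{cocycle}, relation \eqref{br} holds for the bivector $\pi_A+t\partial_t\wedge h_i$.
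\end{proof}

A {\it chart\/} on a Poisson subvariety of $\MM_d$ is a $\hT$-stable open subset isomorphic to a torus, on which $\pi$ is log-canonical with rational $\Lambda$.

\section{Stratification of the space of rational curves}\label{strat}

\subsection{The affine flag variety}
Put $K=\C((\lambda))$ and $\OO=\C[[\lambda]]$. Define
\[
I=\{g\in G(\OO): g(0)\in B\},\qquad I^-=\{g\in G(\C[\lambda^{-1}]): g(\infty)\in B_-\},
\]
with Lie algebras $\ii$ and $\ii^-$. We use the same letter for an element of $\hW=W\ltimes Q^\vee$ and for a representative in $G(\C[\lambda^{\pm1}])$. The affine root $\alpha+m\delta$ corresponds to $\lambda^me_\alpha$ and is positive if this vector lies in $\ii$. Put $\Inv(w)=\{\beta>0: w\beta<0\}$.

In $G(K)/I$, consider the cells $C_y=IyI/I$ and $C^x=I^-xI/I$, and the {\it open Richardson variety\/} $R_{x,y}=C^x\cap C_y$. We use the following standard facts \cite{KL,Ku}. The intersection is transversal, and is nonempty exactly when $x\le y$. The product $C_x\times R_{x,y}$ is isomorphic to an open subset of the affine space $C_y$. So for $x\le y$ the variety $R_{x,y}$ is smooth and irreducible of dimension $\ell(y)-\ell(x)$, and
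\begin{equation}\label{pic}
\Pic R_{x,y}=0 .
\end{equation}
A point $p\in R_{x,y}$ can be written as $bxI$ with $b\in I^-$ depending regularly on $p$. Finally, each group $J=w^{-1}Iw$ has the Iwahori factorization $J=J_{U^-}J_LJ_U$, where $J_H=J\cap H(K)$.

\subsection{Strata and affine Richardson varieties}
For $x,y\in\hW$, define the {\it stratum\/}
\[
Z_{x,y}=\{\,g\cdot o\ :\ g\in I^-x\cap Iy\,U(K)\,\}.
\]
Each $g\cdot o$ is a map $\C^*\to X$, and so extends to a curve. Put $\hW_L=W_L\ltimes Q^\vee$. This group fixes $o$ and normalizes $U(K)$, hence $Z_{xz,yz}=Z_{x,y}$ for $z\in\hW_L$.

\begin{lemma}\label{partition}
Every curve lies in $Z_{x,y}$ for some pair $(x,y)$, which is unique up to the diagonal right action of $\hW_L$. If $x=u\lambda^{-\nu'}$ and $y=v\lambda^{-\nu}$ with $u,v\in W$ and $\nu,\nu'\in Q^\vee$, then the degree of the curve is the class of $\nu-\nu'$.
\end{lemma}

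\begin{proof}
For any $x,y\in\hW$, the Birkhoff decomposition of $L(K)$ reads
\begin{equation}\label{birkhoff}
L(K)=\bigsqcup_{z\in\hW_L}(y^{-1}Iy)_L\;z\;(x^{-1}I^-x)_L .
\end{equation}
Since $P$-bundles on the affine line are trivial, a curve $f$ lifts to $G$ over $\PP^1\setminus\{0\}$. By the Bruhat decomposition at $\infty$, we get $f=bu\cdot o$ with $b\in I^-$ and $u\in W$. Similarly, $f=cv\cdot o$ with $c\in I$ and $v\in W$. Then $bu=cvp$ with $p\in P(K)$. Apply \eqref{birkhoff} to the Levi part of $p$ and absorb the outer factors into $c$ and $b$. This gives $f\in Z_{u,vz}$.

The values $f(\infty)$ and $f(0)$ determine $x\hW_L$ and $y\hW_L$. So, for uniqueness, we may assume that $f=g\cdot o=g'\cdot o$, where $g,g'\in I^-x$, $g\in cyU(K)$ and $g'\in c'yzU(K)$, with $c,c'\in I$ and $z\in\hW_L$. The elements $g^{-1}g'$ and $y^{-1}c^{-1}c'y$ lie in $P(K)$. Their Levi parts $l$ and $l'$ lie in $(x^{-1}I^-x)_L$ and $(y^{-1}Iy)_L$, and $l=l'z$. By \eqref{birkhoff}, $z=e$.

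Finally, let $bx\in cyU(K)$, and apply both sides to a highest weight vector of $V(\omega_i)$. We see that the image of this vector under $bu$, which is regular and nonzero on $\PP^1\setminus\{0\}$, has a pole of order $\langle\omega_i,\nu-\nu'\rangle$ at $0$.
\end{proof}

Call a pair $(x,y)$ {\it admissible\/} if
\[
\Inv(x)\subset(\Psi\cup\Phi_L)+\Z\delta,\qquad \Inv(y)\subset\Psi+\Z\delta .
\]
For $w=v\lambda^{-\nu}$ and $\alpha>0$, let $n_\alpha(w)$ equal $\langle\alpha,\nu\rangle+1$ if $v\alpha<0$, and $\langle\alpha,\nu\rangle$ otherwise. Since $w(\alpha+m\delta)=v\alpha+(m-\langle\alpha,\nu\rangle)\delta$,
\begin{equation}\label{count}
|\Inv(w)\cap(\pm\alpha+\Z\delta)|=\max(0,\pm n_\alpha(w)).
\end{equation}

Every stratum comes from an admissible pair. Indeed, $W_L\ltimes Q_L^\vee$ acts simply transitively on the alcoves of $L$. So each coset $y(W_L\ltimes Q_L^\vee)$ has a unique element without inversions in $\Phi_L+\Z\delta$. After passing to this element, multiply $x$ and $y$ by $\lambda^{-\zeta}$, where $\zeta\in Q^\vee$ vanishes on $\Phi_L$ and is large on $\Psi$, and use \eqref{count}.

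Let $w_0$ be the longest element of $W$, and let $\nu$ be any lift of $d$. We denote by $w_d$ the element of $w_0\lambda^{-\nu}(W_L\ltimes Q_L^\vee)$ without inversions in $\Phi_L+\Z\delta$. Such coset representatives were introduced by Peterson, see \cite{LS}.

\begin{theorem}\label{richardson}
{\rm(i)} Let $(x,y)$ be admissible. Then $Z_{x,y}$ is locally closed in the corresponding $\MM_d$, and the map $\varphi\colon gI\mapsto g\cdot o$, $g\in I^-x$, is an isomorphism $R_{x,y}\to Z_{x,y}$.

{\rm(ii)} Each $\MM_d$ is a finite union of strata, and the open one is $Z_{e,w_d}$.
\end{theorem}

\begin{proof}
(i) Put $J=y^{-1}Iy$. Let $U_{<0}$ be the group of elements of $U(\C[\lambda^{-1}])$ equal to $1$ at $\infty$, so that $U(K)=U(\OO)U_{<0}$. Comparing root subgroups, we deduce from the condition on $x$ that
\begin{equation}\label{condx}
x^{-1}I^-x\cap I\subset P(K),\qquad U_{<0}\subset x^{-1}I^-x,
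\end{equation}
and from the condition on $y$ that
\begin{equation}\label{condy}
I_{U^-}I_L\subset J,\qquad J\cap P(K)=J_LJ_U\subset I .
\end{equation}
The first inclusion in \eqref{condx} shows that $\varphi$ is well defined. The first inclusion in \eqref{condy} gives $IyI=IyU(\OO)$, so $\varphi$ takes values in $Z_{x,y}$. If $g\in I^-x\cap IyU(K)$, then right multiplication by an element of $U_{<0}$ moves $g$ into $IyU(\OO)$, and keeps it in $I^-x$ by \eqref{condx}. Thus $\varphi$ is onto $Z_{x,y}$. It is a morphism to $\MM_d$, because $g$ can be chosen to depend regularly on the point and the degree is constant.

We now construct a left inverse. Consider the locally closed set of all $f\in\MM_d$ with $f(0)\in Bv\cdot o$, where $y=v\lambda^{-\nu}$. Such a curve lies in $Iy\cdot o$, so $f=yu^-\cdot o$ for a unique $u^-\in J_{U^-}$. Here $\lambda^{-\nu}u^-\lambda^{\nu}$ is the Taylor series of $f$ in the open set $vU^-\cdot o$. The point $j(f)=yu^-I\in C_y$ depends polynomially on finitely many Taylor coefficients, so $j$ is a morphism. Let $g\in cyU(\OO)$ with $c\in I$. Then $cy\in yu^-(J\cap P(K))$, and \eqref{condy} gives $gI=j(g\cdot o)$. So $j\circ\varphi$ is the locally closed embedding $R_{x,y}\to C_y$. Hence $\varphi$ is a locally closed embedding as well.

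(ii) A partition of a complex variety into countably many locally closed subsets is finite. Let $x=u\lambda^{-\nu'}$ and $y=v\lambda^{-\nu}$ form an admissible pair with $x\le y$. By (i) and \eqref{count}, the codimension of $Z_{x,y}$ in $\MM_d$ equals
\[
|\{\alpha\in\Psi: v\alpha>0\}|+|\{\alpha\in\Psi: u\alpha<0\}|+|\Inv(x)\cap(\Phi_L+\Z\delta)| .
\]
If it vanishes, then $v\in w_0W_L$, and $x$ is an element of $\hW_L$ that preserves the positive affine roots of $L$. Then $yx^{-1}=w_d$.
\end{proof}

\begin{remark}\label{typeA}
Write $w_d=v\lambda^{-\nu}$. By \eqref{count}, $\langle\alpha,\nu\rangle\in\{0,-1\}$ for positive $\alpha\in\Phi_L$, and $(e,w_d)$ is admissible exactly when $\langle\alpha,\nu\rangle\ge-1$ for all $\alpha\in\Psi$. Let $G=SL_n$, and suppose that the successive quotients of the tautological flag have degrees $(-a,a)$ or $(-a,0,a)$ along the curve, with $a\ge0$. The entries of $\nu$ in each block differ by at most one, and the block sums are $(a,-a)$ or $(a,0,-a)$. So $(e,w_d)$ is admissible. This covers Grassmannians in all degrees.
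\end{remark}

\subsection{Poisson properties of the strata}

\begin{theorem}\label{leaves}
For every stratum $Z$ and every $f\in Z$ one has $T_fZ=H_f$. Thus the nonempty strata are the $T$-orbits of symplectic leaves. The closure of a stratum in $\MM_d$ is a union of strata.
\end{theorem}

\begin{proof}
Let $Z=Z_{x,y}$ with $(x,y)$ admissible, and let $f=g\cdot o$ with $g\in I^-x\cap IyU(\OO)$. By transversality, the tangent vectors to $R_{x,y}$ at $gI$ are represented by the elements $\xi\in\ii^-\cap(\ii+\Ad_g\ii)$. The differential of $\varphi$ takes $\xi$ to $\xi\cdot f$. By \eqref{condy}, $\ii+\Ad_g\ii=\ii+\Ad_g\fu(\OO)$. By \eqref{condx}, the space $\Ad_g\Lie U_{<0}$ lies in $\ii^-$, and it annihilates $f$. Therefore
\begin{equation}\label{tangent}
T_fZ=\{\xi\cdot f:\ \xi\in\ii^-\cap(\ii+\Ad_g\fu(K))\}.
\end{equation}
In the notation of Lemma~\ref{span}, $\fq^\perp=\Ad_g\fu$. Every section of $\fg^\flat/\fn$ over $\PP^1\setminus\{0\}$ is represented by some $\xi\in\ii^-$. It extends over $0$ exactly when $\xi\in\ii+\Ad_g\fu(K)$. So \eqref{tangent} equals $H_f$. Since $Z$ is connected, it is a $T$-orbit of leaves.

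The closure of $Z$ is preserved by $T$ and by local Hamiltonian flows. If it contains a point of a stratum $Z'$, it therefore contains a neighborhood of this point in $Z'$, and hence all of $Z'$.
\end{proof}

\begin{proposition}\label{chart}
Every nonempty stratum has a chart.
\end{proposition}

\begin{proof}
We follow the recursion of Deodhar and Marsh--Rietsch \cite{De,MR}, and use induction on $\ell(y)$ over admissible pairs $x\le y$. For $y=e$ the stratum is a point. Otherwise, choose $s=s_i$ with $y'=sy<y$. Note that $\Inv(y)=\Inv(y')\cup\{y'^{-1}\alpha_i\}$.

Assume first that $x\le y'$. The pair $(x,y')$ is admissible. For $t\ne0$, the element $\exp(tF_i)$ lies in $I^-\cap IsI$. So $(t,p)\mapsto\exp(tF_i)p$ maps $\C^*\times R_{x,y'}$ to $R_{x,y}$. This map is injective because $sy'>y'$. Both varieties are smooth of the same dimension, so it is an open embedding. Since $\varphi$ commutes with the action of $I^-$, Lemma~\ref{bridge} turns a chart on $Z_{x,y'}$ into a chart on $Z_{x,y}$.

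Assume now that $x\not\le y'$. By the lifting property of the Bruhat order, $x'=sx<x$ and $x'\le y'$. The pair $(x',y')$ is admissible. Write a point of $R_{x',y'}$ as $p=\exp(aF_i)bx'I$, where both $b$ and $sbs^{-1}$ lie in $I^-$. If $a\ne0$, then $\exp(a'E_i)\exp(aF_i)\in I^-s$ for a suitable $a'$. In that case $\exp(a'E_i)p$ lies in the empty set $R_{x,y'}$. So $a=0$, and hence $sp\in R_{x,y}$ and $\varphi(sp)=s\varphi(p)$. Comparing dimensions, we see that $s$ is an open embedding of $Z'=Z_{x',y'}$ into $Z_{x,y}$.

It remains to prove that this embedding is Poisson. By \eqref{cocycle}, the difference between $\pi$ and its pullback at $f\in Z'$ is $2(F_i\cdot f)\wedge(E_i\cdot f)$. This difference lies in $\bigwedge^2T_fZ'$. If it is nonzero, then $F_i\cdot f\in T_fZ'$, and so $F_i\cdot f\in\ii\cdot f$ by \eqref{tangent}. Write $f=cy'\cdot o$ with $c\in I$. Since $\Ad_c^{-1}F_i\in\C^*F_i+\ii$, we get $F_i\in\ii+\Ad_{y'}\fp(K)$. This is impossible, because $y'^{-1}\alpha_i\in\Psi+\Z\delta$.

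In both cases, rescaling $\lambda$ only rescales $t$ or multiplies $s$ by an element of $T$. So the new chart is $\hT$-stable.
\end{proof}

\section{Cluster structures on Cox rings}\label{cluster}

\subsection{Statement of the main theorem}
A {\it seed\/} consists of variables $z_1,\dots,z_m$ and an integer $m\times l$ matrix $(b_{ik})$ whose upper $l\times l$ block is skew-symmetrizable. The variables $z_{l+1},\dots,z_m$ are {\it frozen}. Mutation in direction $k\le l$ replaces $z_k$ by
\[
z_k'=z_k^{-1}\Big(\prod_{b_{ik}>0}z_i^{b_{ik}}+\prod_{b_{ik}<0}z_i^{-b_{ik}}\Big)
\]
and changes the matrix by the usual rule. The {\it upper cluster algebra\/} is the intersection, over all seeds obtained by mutations, of the rings
\[
\C[z_1^{\pm1},\dots,z_l^{\pm1},z_{l+1},\dots,z_m].
\]
It has {\it full rank\/} if the matrix has rank $l$. A bracket is {\it compatible\/} with it if it is log-canonical in every seed.

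Let $Y$ be a normal projective variety. Its Cox ring is the sum of the spaces $H^0(Y,D)$ over all divisor classes \cite[\S1.4]{ADHL}. Suppose that $Y$ contains an open torus $\TT$ with character lattice $\Xi$, and let $D_1,\dots,D_m$ be the components of $Y\setminus\TT$. Then $\dv\colon\Xi\to\Z^m$ is injective, and its cokernel is the class group. Identify $\chi\in\Xi$ with the Laurent monomial $z^{\dv\chi}$. The Cox ring becomes the subring
\begin{equation}\label{cox}
\Cox(Y)=\operatorname{span}\{hz^a:\ h\in\C[\TT],\ \ord_{D_i}h+a_i\ge0\text{ for all }i\}
\end{equation}
of $\C[z_1^{\pm1},\dots,z_m^{\pm1}]$, and $z_i$ is the canonical section of $D_i$. A bracket on $Y$ {\it lifts\/} to a bracket on $\Cox(Y)$ if the two agree on $\C(\TT)$.

\begin{theorem}\label{main}
Let $X=G/P$ be any flag variety, let $Z\subset\MM_d$ be a nonempty stratum, and let $Y$ be the normalization of the closure of $Z$ in $\QQ_d$. Then $\Cox(Y)$ is an upper cluster algebra of full rank. Its frozen variables are the canonical sections of the prime divisors in $Y\setminus Z$, and $\pi$ lifts to a compatible bracket. In particular, this holds for the normalization of $\QQ_d$.
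\end{theorem}

For example, let $X=\PP^1$. Then $\QQ_d=\PP^{2d+1}$ is the space of pairs of polynomials $[p:q]$, and the Cox ring is the polynomial ring in their coefficients. The frozen variables are $p_d$, $q_0$ and the resultant. For $d=1$ the exchange relation is $p_0q_1=\operatorname{Res}+p_1q_0$.

\subsection{Recovering exchange relations from the bracket}
For any smooth Poisson $T$-variety, we keep the notation $H_z$ for the span of the Hamiltonian vectors and of $\ft\cdot z$.

\begin{proposition}\label{criterion}
Let $Y$ be a normal projective $\hT$-variety. Let $Z\subset Y$ be a smooth $\hT$-stable open subset with $\Pic Z=0$, and let $\pi$ be a Poisson structure on $Z$. Assume that

{\rm(a)} $H_z=T_zZ$ for all $z\in Z$;

{\rm(b)} at a general point $z$ of each prime divisor in $Y\setminus Z$, the bivector $\pi$ is regular and $H_z\ne T_zY$;

{\rm(c)} $Z$ contains a $\hT$-stable open torus $\TT$ on which $\pi$ is log-canonical with a rational form $\Lambda$.

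Then $\Cox(Y)$ is an upper cluster algebra of full rank, whose frozen variables correspond to the prime divisors in $Y\setminus Z$. Every bracket in $\C\pi+\bigwedge^2\Lie\hT$ lifts to a compatible one.
\end{proposition}

\begin{proof}
Number the components of $Y\setminus\TT$ so that $D_1,\dots,D_l$ are those that meet $Z$. Put $N=\dim Y$. The connected group $\hT$ acts on $\TT$ by translations. So all polyvectors $\pi^j\wedge\theta_1\wedge\dots\wedge\theta_{N-2j}$ with $\theta_i\in\ft$ are constant multiples of the inverse of the invariant volume form $\Omega$ of $\TT$. One of them is nonzero at $z$ exactly when $H_z$ is the whole tangent space. By (a) and (b), $\Omega$ has neither a zero nor a pole along $D_1,\dots,D_l$, and has a pole along $D_{l+1},\dots,D_m$. We use below that a wedge of logarithmic differentials has at most a simple pole along any divisor.

{\it Step 1: frozen divisors.} Let $i>l$. Choose a basis $\chi_1,\dots,\chi_N$ of $\Xi$ in which $\chi_2,\dots,\chi_N$ have order zero along $D_i$. The residue of $\Omega$ is nonzero. So $\chi_1$ has nonzero order, and $\chi_2,\dots,\chi_N$ are algebraically independent on $D_i$. It follows that the order of a Laurent polynomial along $D_i$ is the minimum of the orders of its monomials. Thus the $i$th inequality in \eqref{cox} says that no negative power of $z_i$ occurs.

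{\it Step 2: the order along a mutable divisor.} Let $k\le l$. Since $\Pic Z=0$, there is a character $\chi_1$ whose divisor on $Z$ is $D_k$. In particular,
\begin{equation}\label{onto}
(\ord_{D_1},\dots,\ord_{D_l})\colon\Xi\to\Z^l\quad\text{is surjective.}
\end{equation}
Complete $\chi_1$ to a basis by characters $\chi_2,\dots,\chi_N$ of order zero along $D_k$. They map $D_k$ dominantly to a subvariety $\Sigma\subset(\C^*)^{N-1}$, of codimension $c$ say. We have $c\ge1$, since otherwise $\Omega$ would have a nonzero residue. Take local coordinates $p_1,\dots,p_c,q_1,\dots,q_{N-1-c}$ at a general point of $\Sigma$ such that the $p_j$ define $\Sigma$. Up to a unit,
\begin{equation}\label{omega}
\Omega=p_1\cdots p_c\cdot d\log\chi_1\wedge d\log p_1\wedge\dots\wedge d\log p_c\wedge dq_1\wedge\dots\wedge dq_{N-1-c}.
\end{equation}
Hence $0=\ord_{D_k}\Omega\ge\sum_j\ord_{D_k}p_j-1$. So $c=1$, and $\Sigma$ is given by an irreducible Laurent polynomial $p$ in $\chi_2,\dots,\chi_N$ with $\ord_{D_k}p=1$.

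Moreover, the wedge in \eqref{omega} has a nonzero residue. This means that the restriction of the unit $p/\chi_1$ to $D_k$ is transcendental over $\C(\Sigma)$. Consequently, for Laurent polynomials $h_j$ in $\chi_2,\dots,\chi_N$,
\begin{equation}\label{order}
\ord_{D_k}\sum_jh_j\chi_1^j=\min_j\,(j+\ord_ph_j).
\end{equation}
Indeed, the terms that attain the minimum involve distinct powers of $p/\chi_1$, and so cannot cancel.

{\it Step 3: the polynomial $p$ is a binomial.} Let $\theta$ be an element of $\Lie\hT$, or the Hamiltonian vector field of $\log\chi_j$ with $j\ge2$. Then $\theta$ is translation invariant on $\TT$ and regular at a general point of $D_k$. So $\theta(p)/p$, which differs from $\theta(\log(p/\chi_1))$ by a constant, is regular there. Hence $p$ divides $\theta(p)$. Every monomial of $\theta(p)$ occurs in $p$, so $\theta(p)\in\C p$.

Thus the ratio $\gamma$ of any two monomials of $p$ is $\hT$-invariant, and $\Lambda(\gamma,\cdot)$ is proportional to $\ord_{D_k}$. By (a), the map $\gamma\mapsto\Lambda(\gamma,\cdot)$ is injective on $T$-invariant characters. So all these ratios are powers of one character. Since $p$ is irreducible, it equals $1+\kappa_k\gamma_k$ up to a unit, where $\kappa_k\in\C^*$, the character $\gamma_k$ is $\hT$-invariant, and
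\begin{equation}\label{compat}
\Lambda(\gamma_k,\cdot)=\varepsilon_k\ord_{D_k},\qquad \varepsilon_k\in\Q\setminus\{0\}.
\end{equation}
Inverting $\gamma_k$ if necessary, we may assume that $\varepsilon_k>0$. By \eqref{onto} and \eqref{compat}, the $\gamma_k$ are linearly independent. So we can choose the origin of $\TT$ to make all $\kappa_k$ equal to $1$.

Put $b_{ik}=\ord_{D_i}\gamma_k$. This matrix has rank $l$, and $\varepsilon_ib_{ik}=\Lambda(\gamma_i,\gamma_k)$ is skew-symmetric in $i,k\le l$. We have obtained a seed in which $z_kz_k'$ is $1+\gamma_k$ times a monomial not involving $z_k$.

{\it Step 4: the ring.} A Laurent polynomial in $z_1,\dots,z_m$ remains one after mutation in direction $k$ exactly when, for each $j>0$, its coefficient at $z_k^{-j}$ is divisible by $(1+\gamma_k)^j$. By \eqref{order}, this is the $k$th inequality in \eqref{cox}. For a matrix of full rank, a function that is Laurent in one seed and in all adjacent seeds is Laurent in every seed \cite[Corollary~1.9]{BFZ}. For $i>l$, the $z_i$-adic valuation is the same in all seeds, because no exchange binomial is divisible by $z_i$. Together with Step~1, this shows that \eqref{cox} is the upper cluster algebra.

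{\it Step 5: compatibility.} By \eqref{onto}, the subspace $\Xi\otimes\Q$ of $\Q^m$ has a complement spanned by frozen basis vectors. Extend $\Lambda$ to $\Q^m$ so that this complement lies in its kernel. By \eqref{compat}, pairing with the $k$th column of $(b_{ik})$ is then $\varepsilon_k$ times the $k$th coordinate. This is the condition under which a log-canonical bracket stays log-canonical in all seeds \cite{GSV1}. An element of $\bigwedge^2\Lie\hT$, extended in the same way, has all the columns in its kernel. It can therefore be added to any multiple of $\Lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We apply Proposition~\ref{criterion}. The equality $\Pic Z=0$ follows from Theorem~\ref{richardson} and \eqref{pic}. Condition (a) is Theorem~\ref{leaves}, and condition (c) is Proposition~\ref{chart}.

To prove (b), let $\overline Z$ be the closure of $Z$ in $\QQ_d$. The set $\overline Z\setminus Z$ is the union of $\overline Z\setminus\MM_d$ and of closures of strata. By Lemma~\ref{extend} and Theorem~\ref{leaves}, both $\overline Z$ and $\overline Z\setminus Z$ are Poisson subvarieties. Let $D\subset Y\setminus Z$ be a prime divisor with local equation $u$. Since $Y\to\overline Z$ is finite, there are local functions $a_2,\dots,a_N$ on $\overline Z$ such that $u,a_2,\dots,a_N$ are coordinates at a general point of $D$.

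The brackets $\{a_i,a_j\}$ are regular. In characteristic zero, a derivation of an affine domain extends to its normalization \cite{Se}, and a derivation that preserves an ideal preserves its minimal primes. Applying this to $\{a_i,\cdot\}$ and to the ideal of $\overline Z\setminus Z$, we find that $u$ divides $\{a_i,u\}$. So $\pi$ is regular at a general point of $D$, and all Hamiltonian vectors there are tangent to $D$. The torus $T$ preserves $D$ as well, and (b) follows. \qed

\subsection{Theta bases}
Let $(e,y)$ be admissible. Then only the first case occurs in the proof of Proposition~\ref{chart}. So the chart on $Z_{e,y}$ consists of the curves
\begin{equation}\label{word}
g(t)\cdot o,\qquad g(t)=\exp(t_1F_{i_1})\cdots\exp(t_NF_{i_N}),\quad t\in(\C^*)^N,
\end{equation}
where $s_{i_1}\cdots s_{i_N}$ is a reduced word for $y$. This is the initial torus of the cluster structure on $R_{e,y}$ attached to the reduced word in \cite{Wi,SW}. By Remark~\ref{typeA}, the next statement applies to the Drinfeld compactification for every Grassmannian and every degree.

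\begin{corollary}\label{theta}
Let $Z=Z_{e,y}$ with $(e,y)$ admissible, and let $Y$ be as in Theorem~\ref{main}. Every divisor class on $Y$ contains a divisor $D$ supported on $Y\setminus Z$. For every such $D$, the theta functions that lie in $H^0(Y,D)\subset\C[Z]$ form a basis of this space.
\end{corollary}

\begin{proof}
The first claim follows from $\Pic Z=0$. The seed of a reduced word has full rank and a maximal green sequence \cite{SW}. So theta functions form a basis of $\C[Z]$ by \cite[Proposition~0.14]{GHKK}. The space $H^0(Y,D)$ is defined by lower bounds on the orders along the frozen divisors. By Step~1 above, these orders are monomial valuations on the initial torus. By \cite[Theorem~1.1]{CMMM}, such a valuation of a linear combination of theta functions is the minimum of the valuations of its terms.
\end{proof}

\section{Grassmannian loops and networks in an annulus}\label{networks}

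\subsection{The R-matrix form of the network brackets}
Let $X=G_k(n)$ with $0<k<n$. Let $n=n_1+n_2$, and write $\C^n=V_1\oplus V_2$, where $V_1$ is spanned by the first $n_1$ basis vectors. As in \cite{GSV3}, indices up to $n_1$ belong to the outer circle and the others to the inner circle. Put
\[
c_{ab}=\begin{cases}
\phantom{-}\frac{\lambda+\mu}{\lambda-\mu}+\sign(b-a)&\text{if }a,b\le n_1,\\[2pt]
-\frac{\lambda+\mu}{\lambda-\mu}+\sign(b-a)&\text{if }a,b>n_1,\\[2pt]
\phantom{-}0&\text{otherwise},
\end{cases}
\qquad r^{n_1}=\sum_{a,b}c_{ab}\,e_{ba}\otimes e_{ab},
\]
where the $e_{ab}$ are matrix units. After the order of the basis of $V_2$ is reversed, $r^{n_1}$ is the R-matrix \eqref{r} of the group $\mathbf G=GL(V_1)\times GL(V_2)$ for the form $\operatorname{tr}_{V_1}-\operatorname{tr}_{V_2}$.

The brackets $\cP^{n_1}_{\alpha,\beta}$ are defined in \cite[Theorem~4.7]{GSV3} on real loops. We use the same formulas over $\C$.

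\begin{proposition}\label{rform}
All stabilizers of the action of $\mathbf G$ on $X$ satisfy $\fq^\perp\subset\fq$, so $r^{n_1}$ defines a Poisson structure $\pi^{n_1}$ on $\MM_d$. On $\MM_d$ one has $\cP^{n_1}_{1,-1}=\pi^{n_1}$, and $\cP^{n_1}_{1,1}$ is given by an element of $\bigwedge^2\Lie\hT$.
\end{proposition}

\begin{proof}
Represent a loop as the row span of a $k\times n$ matrix $\bar X(\lambda)$ that has the identity matrix in the source columns $i_1<\dots<i_k$. Let $j$ be a sink. The element $e_{ba}$ changes $\bar X_{pj}$ by $\bar X_{pa}\delta_{bj}$ if $b$ is a sink, and by $-\bar X_{pa}\bar X_{qj}$ if $b=i_q$. Put $i=i_p$, $i'=i_{p'}$, $A=\bar X_{pj'}$ and $A'=\bar X_{p'j}$. Then \eqref{br} becomes
\begin{multline}\label{four}
\{\bar X_{pj}(\lambda),\bar X_{p'j'}(\mu)\}=c_{j'j}A(\lambda)A'(\mu)-c_{j'i'}A(\lambda)A'(\lambda)\\
-c_{ij}A(\mu)A'(\mu)+c_{ii'}A(\mu)A'(\lambda).
\end{multline}
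The coefficient of $\frac{\lambda+\mu}{\lambda-\mu}$ in $c_{ab}$ is $(\epsilon_a+\epsilon_b)/2$, where $\epsilon_a$ is $1$ on the outer circle and $-1$ on the inner one. So the residue of \eqref{four} at $\lambda=\mu$ vanishes, which proves the first claim.

Substituting the values of $c_{ab}$ into \eqref{four} gives the eleven formulas of \cite[Proposition~3.4]{GSV3}. The signs relating $\bar X$ to the boundary measurements contribute a factor $-1$ in part (iv) of that proposition, and cancel in the other parts. For instance, if $i,i'<j'<j\le n_1$, the right-hand side of \eqref{four} is
\[
(1+\sign(i'-i))A(\mu)A'(\lambda)-\frac2{\lambda-\mu}\big(A(\lambda)-A(\mu)\big)\big(\mu A'(\lambda)-\lambda A'(\mu)\big).
\]
All other positions of the four indices are reduced in \cite{GSV3} to these by three operations. Up to diagonal matrices of signs, they act as follows. Moving a base point of the cut shifts the basis of $V_1$ or $V_2$ cyclically and multiplies one coordinate by $\lambda^{\pm1}$. Reversing the cut interchanges $V_1$ and $V_2$ and inverts $\lambda$. The mirror reflection reverses both bases and inverts $\lambda$. The first two operations preserve the formula for $r^{n_1}$, and the third changes its sign. The network bracket transforms in the same way, so $\cP^{n_1}_{1,-1}=\pi^{n_1}$.

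Now let $\alpha=\beta$. In the proof of \cite[Theorem~3.2]{GSV3}, the contributions of the two flags of an internal edge then cancel. So the weights of bounded faces are Casimir functions. Hence the coefficient in the bracket of two path weights is a skew-symmetric form in the relative homology classes of the paths in the annulus. Such a class is given by the endpoints and by the intersection index with the cut, which together form a character of $\hT$. Thus, on the image of any network, $\cP^{n_1}_{1,1}$ is given by a fixed element of $\bigwedge^2\Lie\hT$. There are countably many networks, and they realize all real rational matrices \cite[Theorem~3.8]{GSV3}. So the image of one of them meets $\MM_d$ in a Zariski dense set.
\end{proof}

\subsection{Compatible cluster structures}

\begin{theorem}\label{annulus}
Let $d\ge0$, and let $Y$ be the normalization of the Drinfeld compactification of the space of curves of degree $d$ in $G_k(n)$. For every $n_1$ with $0\le n_1\le n$ and $n_1\ne k,\,n-k$, the ring $\Cox(Y)$ has a structure of an upper cluster algebra of full rank such that all brackets $\cP^{n_1}_{\alpha,\beta}$ lift to compatible ones.
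\end{theorem}

The family $\cP^{n_1}_{\alpha,\beta}$ is linear in $(\alpha,\beta)$. By Proposition~\ref{rform}, it is enough to verify the hypotheses of Proposition~\ref{criterion} for $\pi^{n_1}$. If $n_1n_2=0$, this was done in the proof of Theorem~\ref{main}. So we assume that $n_1,n_2>0$, which forces $n\ge3$. We order the basis of $V_2$ in reverse.

For $S\in X$, put $S_i'=S\cap V_i$, and let $S_i''$ be the projection of $S$ to $V_i$. The subspace $S$ is determined by the two flags $S_i'\subset S_i''$ and an isomorphism $S_1''/S_1'\to S_2''/S_2'$. The open $\mathbf G$-orbit $X^\circ$ consists of those $S$ for which both projections have maximal rank. Let $m$ be the dimension of $S_i''/S_i'$ on this orbit. A Borel subgroup of $\mathbf G$ has an open orbit in $X^\circ$, by the Bruhat decompositions of the two flag varieties and of $GL_m$.

A curve $f$ in $X^\circ$ thus amounts to two curves $f_1,f_2$ in flag varieties and an isomorphism between their {\it middle bundles\/} $S_i''/S_i'$. We call $S_i'$ and $V_i/S_i''$ the {\it side bundles}. Each projection is injective or surjective. So, if $f$ has degree $d$, a nonzero $S_i'$ has degree $-d$, and a nonzero $V_i/S_i''$ has degree $d$. Therefore $d$ determines the degrees of $f_1$ and $f_2$, and conversely. Each $f_i$ either maps to a point or is of the kind considered in Remark~\ref{typeA}. We denote by $Z_i=Z_{e,w^{(i)}}$ the open stratum in the space of such curves.

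\begin{lemma}\label{chart2}
The variety $\MM_d$ has a chart $\TT$ for $\pi^{n_1}$. Every $f\in\TT$ takes values in $X^\circ$ and satisfies $f_i\in Z_i$.
\end{lemma}

\begin{proof}
Let $f_i=g_i\cdot o$ run over the chart \eqref{word} of $Z_i$. The matrix $g_i$ trivializes the middle bundle over $\PP^1\setminus\{0\}$. Write $w^{(i)}=v\lambda^{-\nu}$, and let $\nu_i$ be the middle block of $\nu$. In this trivialization, the sections regular at $0$ form the lattice $\lambda^{\nu_i}\OO^m$. This lattice is stable under the Iwahori subgroup of $GL_m(K)$, because $w^{(i)}$ has no inversions among the affine roots of the Levi subgroup. So the isomorphisms between the two middle bundles form the set
\[
\Iso=\{h\in GL_m(\C[\lambda^{-1}]):\ h\lambda^{\nu_1}\OO^m=\lambda^{\nu_2}\OO^m\}.
\]
The two middle bundles have the same degree: it is $-d$ if $k<n_1,n_2$, it is $d$ if $k>n_1,n_2$, and it is $0$ otherwise. The entries of each $\nu_i$ differ by at most one, so the two bundles are isomorphic. Hence $\Iso$ is a nonempty open subset of a vector space.

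The first condition on $h$ is invariant on both sides under the group $I^-$ of $GL_m$, and the second under its group $I$. So $\Iso$ is a union of double Bruhat cells of the loop group, and one of them is dense. By \cite{FZ,Wi}, a double Bruhat cell has a dense subset parametrized injectively by a product
\[
h=\exp(t_1X_1)\cdots\exp(t_qX_q)\,h_0,\qquad t_j\in\C^*,
\]
where $h_0$ runs over the diagonal torus and each $X_j$ is one of the generators $E_a$, $F_a$ for $GL_m$.

The bases of $V_1$ and $V_2$ are each divided into three consecutive blocks, some possibly empty. Let $\Gamma(h)$ be the sum of the two first blocks and of the graph of $h$ between the middle blocks. The formula
\[
f=(g_1,g_2)\cdot\Gamma(h)
\]
defines a morphism from a torus $\TT$ to $\MM_d$. It is injective, because $f$ determines $f_1$ and $f_2$, and then $h$. It is dominant, because the curves in $X^\circ$ with $f_1,f_2$ in the chosen charts form a nonempty open set. So it is an open embedding. Its image is $\hT$-stable.

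We claim that this family is log-canonical. The graphs of the constant diagonal matrices $h_0$ form a log-canonical family in $G_m(2m)$ with zero bracket, since $h_0\otimes h_0$ commutes with the R-matrix of $GL_m$. By Lemma~\ref{bridge}, applied to $GL_m\times GL_m$, the graphs of the matrices $h$ form a log-canonical family as well. Now let $a$ and $b$ belong to the same $V_i$, but not both to its middle block. Then $e_{ab}$ or $e_{ba}$ stabilizes every $\Gamma(h)$, so the corresponding term of $r^{n_1}$ contributes nothing. Hence $\Gamma(h)$ is a log-canonical family in $X$. It remains to apply Lemma~\ref{bridge} to the factors of $g_1$ and $g_2$.
\end{proof}

\begin{lemma}\label{openleaf}
The open set $Z=\{f\in\MM_d: H_f=T_f\MM_d\}$, defined by $\pi^{n_1}$, contains $\TT$ and has trivial Picard group.
\end{lemma}

\begin{proof}
Let $\lambda_0\in\PP^1$. By \eqref{xi}, used with $\mu\ne\lambda_0$, the value at $\lambda_0$ of a vector in $H_f$ is tangent to the $\mathbf G$-orbit of $f(\lambda_0)$. At $0$ and $\infty$, it is tangent to the orbit of the upper and of the lower Borel subgroup, respectively. The bundle $f^*TX$ is globally generated. So every $f\in Z$ has the following property:

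$(*)$ $f$ takes values in $X^\circ$, and $f(0)$ and $f(\infty)$ lie in the open orbits of the two Borel subgroups.

Under $(*)$, Lemma~\ref{span} shows that $f\in Z$ if and only if $H^1(\fl^\flat)=0$. The algebra $\fq$ consists of the pairs of endomorphisms that preserve the two flags and agree on the middle quotients. Its ideal $\fq^\perp$ consists of those that induce zero on the side bundles. The standard flags of $V_i$ at $0$ and $\infty$ induce complete flags in the corresponding fibers of each side bundle $\mathcal E$. Let $\operatorname{End}^\flat\mathcal E$ be the sheaf of endomorphisms that preserve them. Then $\fl^\flat=\bigoplus_{\mathcal E}\operatorname{End}^\flat\mathcal E$.

If $f\in\TT$, then $f_i$ lies in an open stratum. So Theorem~\ref{leaves} and Lemma~\ref{span}, applied to $f_i$, give $H^1(\operatorname{End}^\flat\mathcal E)=0$. A general $f\in\TT$ satisfies $(*)$, and hence lies in $Z$. The dimension of $H_f$ is constant on a chart, so $\TT\subset Z$.

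Let $\mathcal E$ be a side bundle of rank $\rho$, now regarded as a bundle on $Z\times\PP^1$. For each $f\in Z$, the Birkhoff decomposition splits it into line bundles compatibly with both flags. The Euler characteristic of $\operatorname{End}^\flat\mathcal E$ is $\rho$, and its $H^1$ vanishes. So its global sections are exactly the diagonal endomorphisms. By base change, the direct image of $\operatorname{End}^\flat\mathcal E$ on $Z$ is a trivial bundle of algebras $\C^\rho$, trivialized by the action on the graded pieces of the flag at $0$.

Hence $\mathcal E$ splits into line bundles on $Z\times\PP^1$. Their restrictions to $Z\times\{0\}$ are pulled back from the open Borel orbit in $X$. This orbit is a product of an affine space and a torus, so the restrictions are trivial. Thus $\mathcal E$ is pulled back from $\PP^1$.

It follows that the $K$-theory class $[S]=[S_2']+[V_1]-[V_1/S_1'']$ of the universal subbundle is pulled back from $\PP^1$ too. Now $Z$ is open in the smooth Quot scheme that compactifies $\MM_d$. The Picard group of this scheme is generated by the determinants of the direct images of twists of the universal quotient \cite[\S6]{St}. These are all trivial on $Z$, so $\Pic Z=0$.
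\end{proof}

\begin{proof}[Proof of Theorem~\ref{annulus}]
Take $Z$ from Lemma~\ref{openleaf}. It satisfies $\Pic Z=0$ and conditions (a) and (c) of Proposition~\ref{criterion}. A point of $\QQ_d\setminus\MM_d$ is a curve of degree $d-a$ multiplied by a binary form of degree $a\ge1$. Such points form a set of codimension $(n-1)a\ge2$. So every prime divisor in $Y\setminus Z$ meets $\MM_d$, and (b) holds by the definition of $Z$.
\end{proof}

\begin{remark}
If $n_1=k$ or $n_1=n-k$, the complement of $X^\circ$ contains a divisor. Every curve of positive degree meets it, so $(*)$ fails and there is no open $T$-orbit of leaves. Our argument does not apply to these two values.
\end{remark}

\end{document}
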